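\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Stationary and restricted Drinfeld--Sokolov flows]
{Multi--Hamiltonian structure of stationary and restricted flows of the
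Drinfeld--Sokolov hierarchies of all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J35; Secondary 37K10, 37K30}

\begin{abstract}
Compatible Poisson tensors are constructed for stationary flows of the
Drinfeld--Sokolov hierarchies of every affine type, twisted or not, and every
vertex. The hierarchy itself need not be bi--Hamiltonian. Restricted flows with
$n$ sources are identified with stationary flows by a Poisson isomorphism, and
their common phase space carries $n+1$ compatible tensors. All the pencils so
obtained are generically of Kronecker type, and every level set of the
integrals, singular or not, has the Liouville dimension.
\end{abstract}

\maketitle

\section{Introduction}

Stationary flows \cite{BN} and restricted flows are two classical ways of
passing from a soliton hierarchy to mechanical systems. For KdV, the stationary
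flows become bi--Hamiltonian once an integration constant is treated as a
coordinate \cite{AFW}. Tondo \cite{T} derived the two Poisson tensors from the
KdV pencil and mapped the stationary flows to the restricted ones, in particular
a H\'enon--Heiles system to the Garnier system. In that paper the compatibility
of the two tensors is checked for the fifth--order flow, and the map does not
preserve the Poisson tensors considered.

The bi--Hamiltonian theory of stationary KdV flows was completed in
\cite{FMPZ}. The fifth Boussinesq flow was treated in \cite{FMT}, where an
extension to Gelfand--Dickey hierarchies is announced, and coupled KdV systems
were treated in \cite{FH}. For the Liouville integrability of stationary
Gelfand--Dickey flows see \cite{V,D}, and for a recent Lax matrix approach see
\cite{YZZ,Z}. Multi--Hamiltonian systems of Mumford and Beauville type are
constructed in \cite{PV,IVY}. The integrable systems attached in \cite{BBMY} to
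homogeneous regular elements of a loop algebra are also close to those below.

The hierarchies in \cite{T,FMPZ,FMT,FH} are themselves bi--Hamiltonian. The
Drinfeld--Sokolov (DS) construction \cite{DS}, however, supplies a second local
structure only for an untwisted algebra with a vertex of label one. We call this
the {\it special case}. It excludes, for instance, the Sawada--Kotera and
Kaup--Kupershmidt hierarchies. Their fifth--order stationary flows give the
other two integrable H\'enon--Heiles systems and have been studied individually
\cite{F,BW}, but we know of no general bi--Hamiltonian theory outside the
special case. We give one here.

Consider any DS hierarchy, including the modified and partially modified ones.
Let $\ell$ be the number of fields and $m$ the Coxeter number times the order of
the twist. A linear combination $X_c$ of its flows is labelled by a polynomial
$c$ with values in a Cartan subalgebra. If no root vanishes identically on $c$,
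the roots evaluated on $c$ give $\ell$ degrees $d_1,\ldots,d_\ell$. They all
equal the order of the flow when this is prime to $m$, but we do not assume so.
Our results are the following.

\begin{itemize}
\item[i)] The equation $X_c=0$ defines a smooth variety of dimension
$\sum d_i$. Suppose that all $d_i\geq nm-1$, and extend the phase space by the
coefficients of the flows of order less than $nm$. It then carries $n+1$
compatible Poisson tensors ($n+2$ in the special case). Every flow of the
hierarchy is Hamiltonian for every nonzero combination of them
(Props. \ref{P:M}, \ref{P:Poisson}).

\item[ii)] This extended space is isomorphic to the phase space of a restricted
flow with $n$ sources, placed at arbitrary distinct nonzero points. The
isomorphism is Poisson for an explicit member of the above family
(Prop. \ref{P:map}).

\item[iii)] Every level set of the integrals has pure dimension
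$g=\frac12\sum(d_i-1)$. On a dense open set all nonzero members of the family
have rank $2g$, so all its pencils are of Kronecker type. For one distinguished
member, Liouville integrability holds on every symplectic leaf
(Props. \ref{P:level}, \ref{P:Kron}).
\end{itemize}

Sect. 2 treats stationary flows, with the Sawada--Kotera and Kaup--Kupershmidt
systems as examples. Restricted flows are introduced in Sect. 3 and mapped to
stationary flows in Sect. 4. Integrability is proved in Sect. 5.

We work over $\C$. Poisson tensors are {\it compatible} if all their linear
combinations are Poisson. A pencil is of {\it Kronecker type} at a point if all
its nonzero members have the same rank there. The phase space of a system of
polynomial ODEs is the scheme defined by the equations and all their
$x$--derivatives. Its points over a commutative $\C$--algebra $K$ are the
solutions in $K[[x]]$. A bijection of $K$--points which is natural in $K$ is an
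isomorphism of schemes; we usually omit $K$ from the notation.

\section{Stationary flows and H\'enon--Heiles systems}

\subsection{The Drinfeld--Sokolov hierarchies}

Fix an affine Dynkin diagram with vertices $0,\ldots,\ell$. The corresponding
loop algebra has the principal realization \cite[Chs. 8, 14]{K}
\[
\cL=\{X(k)\in\fg((k^{-1}))\mid \sigma X(k)=X(\omega k)\},\qquad
\omega=e^{2\pi i/m},
\]
where $\fg$ is simple and $\sigma$ is an automorphism of order $m$. We put
$z=k^m$. {\it Degree} means degree in $k$, and subscripts such as $j$, $<0$ or
$(0,s)$ select the corresponding degrees. Let $\langle\, ,\rangle$ be a nonzero
invariant form on $\fg$, and $(X,X')$ the constant term of
$\langle X,X'\rangle$.

The algebra $\fh=\cL_0$ is abelian of dimension $\ell$. The Chevalley generators
$e_i,f_i$ have degrees $1,-1$, and $\Lambda=\sum e_i=kE$ with $E$ regular
semisimple. Let $\ft$ be the centralizer of $E$ and
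$\cH=\cL\cap\ft((k^{-1}))$. Then $\cH_j=0$ if $m$ divides $j$. If $j$ is prime
to $m$, then $\cH_j$ is a line on which no root of $\ft$ vanishes. Indeed this
holds for $j=1$, and the eigenspaces concerned are Galois conjugate.

Since $\sigma E=\omega E$, the roots of $\ft$ fall into free $\sigma$--orbits.
There are $\dim\cL_0=\ell$ orbits; choose representatives
$\alpha_1,\ldots,\alpha_\ell$. Then
\begin{equation}\label{dec}
\cL=\cH\oplus\cL^{1}\oplus\cdots\oplus\cL^{\ell},\qquad
\cL^i\cong\C((k^{-1})),
\end{equation}
as graded spaces, and $a\in\cH$ acts on $\cL^i$ as multiplication by
$\alpha_i(a)$. We call $c\in\cH_{>0}$ {\it regular} if all
$\alpha_i(c)\neq0$, and then put
\[
d_i=d_i(c)=\deg\alpha_i(c).
\]
The $d_i$ are positive and not divisible by $m$.

Fix a proper subset $J$ of the vertices. The hierarchies of KdV type correspond
to $|J|=\ell$, and the modified ones to $J=\emptyset$. Let $\fn$ and $\fn^+$ be
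generated by the $f_i$ and by the $e_i$ with $i\in J$. Put $\fb=\fh\oplus\fn$
and $\fl=\fb\oplus\fn^+$; the algebra $\fl$ is reductive of rank $\ell$.

Conjugation by a suitable $k^\mu$, $\mu\in\fh$, gives a second realization
\cite[Ch. 8]{K}. In it $\cL$ is the loop algebra of an automorphism $\tau$ of
order $m'$, in the variable $t=k^{m/m'}$, and $\fl=\fg^\tau$. Thus
$\cL=\fu^-\oplus\fl\oplus\fu$ according to the sign of the power of $t$, with
$\cL_{<0}=\fu^-\oplus\fn$. We put
\[
\fp=\fl\oplus\fu=\cL\cap\fg[t],\qquad \fp^-=\fl\oplus\fu^- .
\]
We write $X=X_++X_-$ along $\fp\oplus\fu^-$, and $X=X_{\fu}+X_{\fp^-}$ along
$\fu\oplus\fp^-$. A value such as $X(0)$ always refers to the variable $t$. In
the special case $m'=1$ and $\fu=z\fp$.

Let $I=\exp\cL_{<0}$ and $N=\exp\fn\subset I$, and let $\fs$ be a graded
complement of $[\Lambda,\fn]$ in $\fb$. We use the following standard facts
\cite{DS,GHM} on the operators $L=\partial_x+\Lambda+q$, $q\in\fb[[x]]$.

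\begin{itemize}
\item[(a)] A unique gauge transformation in $N[[x]]$ brings $L$ to the form
$\partial_x+\Lambda+u$ with $u\in\fs[[x]]$. For $y\in\fb[[x]]$ there is a unique
$\nu\in\fn[[x]]$ with $y+[\nu,L]\in\fs[[x]]$.
\item[(b)] There is $T\in I[[x]]$ with
$\Ad_T^{-1}L\in\partial_x+\Lambda+\cH_{<0}[[x]]$. The solutions of $[L,R]=0$ are
the series $R_a=\Ad_Ta$ with constant $a\in\cH$.
\item[(c)] The flows of the hierarchy are
$X_a(u)=[(R_a)_++\nu_a,L]$, where $\nu_a$ is fixed by the condition
$X_a(u)\in\fs[[x]]$. One has $X_\Lambda=-u_x$, and $X_a=0$ for $a\in\cH_{<0}$.
\end{itemize}

For every $c\in\cH_{>0}$ these facts give
\begin{equation}\label{stat}
X_c(u)=0\quad\Longleftrightarrow\quad
R_{\hat c}\in\fp[[x]]\ \text{ for some }\hat c\in c+\cH_{<0},
\end{equation}
and then $R_{\hat c}=(R_c)_++\nu_c$. Indeed, if $X_c(u)=0$, we apply (b) to
$(R_c)_++\nu_c$, which differs from $R_c$ in negative degrees only. Conversely
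$R_{\hat c}-(R_c)_+$ takes values in $\fp\cap\cL_{<0}=\fn$, so it equals $\nu_c$
by (a).

\subsection{The stationary manifolds}

Let $c$ be regular and let $n\geq0$ satisfy
\begin{equation}\label{adm}
d_i\geq nm-1\qquad(i=1,\ldots,\ell).
\end{equation}
Let $C$ be the set of $c'\in c+\cH_{(0,nm)}$ having the same $d_i$ as $c$. If all
$d_i>nm$, this is the whole affine space. Otherwise it is the open subset where
the component of degree $nm-1$ is nonzero. The {\it extended phase space} is
\[
M_{c,n}=\{(c',u)\mid c'\in C,\ X_{c'}(u)=0\}.
\]
For $n=0$ it is the stationary manifold $M_c$ of the single flow $X_c$.

The leading term of $c$ need not be regular, so we diagonalize in several steps.

\begin{lem}\label{L:nf}
Let $c'\in C$, with coefficients in any $K$.
\begin{itemize}
\item[i)] Every element of $c'+\cL_{\leq0}$ has the form $\Ad_T\hat c$ with
$T\in I$ and $\hat c\in c'+\cH_{<0}$.
\item[ii)] If $\hat c\in c'+\cH_{<0}$, $T\in I$ and $\Ad_T\hat c\in\cH$, then
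$T\in\exp\cH_{<0}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\fm^j=\cH\oplus\bigoplus_{d_i<j}\cL^i$ and
$\fr^j=\bigoplus_{d_i=j}\cL^i$. Then $\fm^j$ is the common centralizer of the
components of $c'$ of degree $\geq j$, so it is a subalgebra. We have
$\fm^{j+1}=\fm^j\oplus\fr^j$, and $\ad c'_j$ is invertible on $\fr^j$. Moreover
$\fm^1=\cH$, and $\fm^j=\cL$ for large $j$. Both parts are proved by descending
induction on $j\geq1$.

i) Let $V\in c'+\fm^{j+1}_{\leq0}$, and let $y$, of degree $e\leq0$, be the top
term of its $\fr^j$--component. Take $U\in\fr^j_{e-j}$ with $[U,c'_j]=-y$. Since
$U$ commutes with $c'_{>j}$, conjugation by $\exp U$ changes $V$ by $-y$ plus
terms in $\fm^{j+1}_{<e}$. The iteration converges degree by degree and brings
$V$ into $c'+\fm^j_{\leq0}$.

ii) Suppose $T\in\exp\fm^{j+1}_{<0}$. Write $T=\exp(U)T'$ with
$U\in\fr^j_{<0}$ and $T'\in\exp\fm^j_{<0}$. The element
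$V'=\Ad_{T'}\hat c$ of $\fm^j$ agrees with $c'$ in degrees $\geq j$. If
$U\neq0$ has top term $U'$, then $\Ad_T\hat c-V'\in\fm^j$ has the nonzero top
term $[U',c'_j]\in\fr^j$, which is impossible. Hence $T=T'$.
\end{proof}

We now introduce the set of Lax matrices
\[
Y=\fp\cap\Ad_I(C+\cH_{<0}).
\]
By the lemma, $W\in\fp$ lies in $Y$ exactly when its class in $\cL/\cL_{\leq0}$
lies in the $I$--orbit of some $c'\in C$, and this $c'$ is unique. By
\eqref{dec}, the stabilizer $I'$ of the class of $c'$ has Lie algebra
$\cH_{<0}\oplus\bigoplus_i\cL^i_{\leq-d_i}$, independently of $c'$. Since
$\fp=\cL_{>0}\oplus\fb$, we obtain
\begin{equation}\label{Y}
Y\cong C\times I/I'\times\fb,\qquad I/I'\cong\C^{\sum(d_i-1)} .
\end{equation}
This holds over every $K$. Hence $Y$ is a smooth variety, injectively immersed
in $\fp$. If we write $W=\Ad_T\hat c$, then the coefficients of $\hat c$ and of
$R_a(W):=\Ad_Ta$ are regular functions on $Y$.

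\begin{prop}\label{P:M}
The map $(\gamma,c',u)\mapsto\Ad_\gamma R_{\hat c}|_{x=0}$ is an isomorphism
$N\times M_{c,n}\to Y$. Thus $M_{c,n}=Y/N$ is a smooth irreducible affine variety
of dimension $\sum d_i+n\rk\fg$. Each flow $X_a$ is tangent to it, preserves
$\hat c$, and is induced by
\begin{equation}\label{Lax}
\dot W=[R_a(W)_+,W].
\end{equation}
\end{prop}

\begin{proof}
Call $(L,W)$ a {\it pair} if $L=\partial_x+\Lambda+q$, $W$ is a $K[[x]]$--point
of $Y$, and $[L,W]=0$. For a pair, (b) and Lemma \ref{L:nf} ii) show that
$\hat c$ is constant and that $R_a(W)$ is the series $R_a$ of $L$. By (a) and
\eqref{stat}, the set of pairs is $N[[x]]\times M_{c,n}$. Its quotient by the
gauge transformations trivial at $x=0$ is $N\times M_{c,n}$. We must show that
evaluation of $W$ at $x=0$ maps this quotient bijectively onto $Y$.

By (b), $\Lambda+q=R_\Lambda(W)_++\nu$ with $\nu\in\fn[[x]]$. The solution of
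$\gamma_x=\gamma\nu$, $\gamma|_{x=0}=1$, is the only gauge transformation
trivial at $x=0$ which removes $\nu$. So the classes of pairs correspond to the
formal solutions of
\[
W_x=[W,R_\Lambda(W)_+]=[R_\Lambda(W)_-,W].
\]
The right hand side lies in $\fp\cap[\cL_{<0},W]$, so it is a regular vector
field on $Y$. There is therefore exactly one formal solution through each point
of $Y$. The dimension follows from \eqref{Y}.

Finally, $B=(R_a)_++\nu_a$ lies in $\fp$ and in $R_a+\cL_{<0}$. Hence
infinitesimal conjugation by $B$ takes pairs to pairs and preserves $\hat c$.
It moves $u$ by $X_a(u)$, and it moves $W$ by \eqref{Lax} modulo $[\fn,W]$.
\end{proof}

\begin{rem}
Regularity cannot be dropped. Suppose $\alpha_i(c)=0$ and take any
$q\in\cL^i_0[[x]]$. The dressing (b) can be performed in the centralizer of $c$,
so $R_c=c$ and the corresponding $u$ is stationary. The gauge transformation
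from $u$ back to $q$ solves a first order ODE on $N$. Thus the stationary
solutions depend on an arbitrary function. $\square$
\end{rem}

\subsection{The multi--Hamiltonian structure}

Let $\Phi_n$ be the span of $1,z,\ldots,z^n$, together with $z^{-1}$ in the
special case. Then $\varphi\fu\subset\fp$ for all $\varphi\in\Phi_n$. We
represent covectors on $\fp$ by elements $\xi\in\cL$, modulo $\fp^\perp=\fu$,
and put
\begin{equation}\label{P}
P_\varphi(W)\xi=[(\varphi\xi)_+,W]-\varphi[\xi,W]_{\fu}
=-[(\varphi\xi)_-,W]+\varphi[\xi,W]_{\fp^-}.
\end{equation}
By the first expression, this lies in $\fp$ and vanishes for $\xi\in\fu$. By the
second, it is tangent to the finite--dimensional space $\fp_{\leq D}$ for large
$D$.

These are the $r$--matrix tensors of \cite{RS}. Indeed, with $rX=X_+-X_-$,
\[
(\eta,P_\varphi\xi)=
\tfrac12\bigl(W,[r(\varphi\eta),\xi]+[\eta,r(\varphi\xi)]\bigr).
\]
Since $\fp$ and $\fu^-$ are subalgebras, $r'=r\circ\varphi$ satisfies
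\[
[r'\eta,r'\xi]-r'([r'\eta,\xi]+[\eta,r'\xi])=-\varphi^2[\eta,\xi],
\]
which gives the Jacobi identity. The tensors $P_\varphi$ are $\fl$--invariant
and linear in $\varphi$. We now reduce them, in the manner of \cite{MR}.

\begin{prop}\label{P:Poisson}
For every affine type, every $J$ and all $c,n$ satisfying \eqref{adm}, the
tensors $P_\varphi$, $\varphi\in\Phi_n$, reduce to compatible algebraic Poisson
tensors on $M_{c,n}$. The functions $h_a=(a,\hat c)$, $a\in\cH$, are in
involution for all of them, and
\begin{equation}\label{Lenard}
P_\varphi\,dh_a=X_{\varphi a}.
\end{equation}
In particular $X_a=P_\varphi\,dh_{a/\varphi}$ for every $\varphi\neq0$.
\end{prop}

\begin{proof}
Put $s=nm$. At $W=\Ad_T\hat c$ we have $T_WY=\fp\cap\cT$, where
\begin{equation}\label{TY}
\cT=[\cL_{<0},W]+\Ad_T\cH_{<s}
=\Ad_T\Bigl(\cH_{<s}\oplus\bigoplus_i\cL^i_{<d_i}\Bigr).
\end{equation}
Each $d_i$ either equals $s-1$ or exceeds $s$. Accordingly $\fh$ is the direct
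sum of
\[
\fa=\bigoplus_{d_i=s-1}\cL^i_0\qquad\text{and}\qquad
\fa'=\bigoplus_{d_i>s}\cL^i_0 .
\]
The sum is orthogonal, because opposite roots give the same degree.

For $y\in\fa$ we have $[y,W]\equiv\Ad_T[y,\hat c]$ modulo $\cT$. Taking the
component of degree $s-1$ of $[y,\hat c]$ is an isomorphism from $\fa$ onto
$\bigoplus_{d_i=s-1}\cL^i_{s-1}$. Hence $y\mapsto[y,W]$ embeds $\fa$ in
$\cL/\cT$. Since $z^n\fa'+\cL_{<s}$ is $I$--stable, we also get
\begin{equation}\label{incl}
z^n\fa'+\cL_{<s}\subset\cT\oplus[\fa,W].
\end{equation}
So $Y^+=\Ad_{\exp\fa}Y$ is locally a submanifold of $\fp_{\leq D}$, with tangent
space $\fp\cap(\cT\oplus[\fa,W])$ at $W$. The subalgebra $\fa+\fn$ of $\fl$ acts
freely on it, and the local quotient is $M_{c,n}$.

Let $\xi$ annihilate $[\fa+\fn,W]$. Then $[\xi,W]$ is orthogonal to $\fa+\fn$,
that is, $[\xi,W]_{\fp^-}\in\fa'+\cL_{<0}$. By \eqref{incl} and the second
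expression in \eqref{P}, the vector $P_\varphi\xi$ is tangent to $Y^+$. By
invariance the same holds at all points of $Y^+$.

Now lift local functions on $M_{c,n}$ to invariant functions on $Y^+$, and extend
them arbitrarily to $\fp_{\leq D}$. We have shown that their Hamiltonian vector
fields are tangent to $Y^+$. So their brackets, restricted to $Y^+$, do not
depend on the extensions. These restrictions are invariant, because $P_\varphi$
is, and they inherit the Jacobi identity. The reduced tensor is linear in
$\varphi$, and it is algebraic because \eqref{P} and the bundles $TY$ and
$[\fa,W]$ are.

A tangent vector to $Y^+$ at $W$ has the form $[\zeta,W]+\Ad_T\delta\hat c$ with
$\zeta\in\fa+\cL_{<0}$. As $[R_a,W]=0$, the differential of $h_a$ is represented
by $R_a$. Then \eqref{P} and \eqref{Lax} give \eqref{Lenard}. The $h_a$ are in
involution because all flows preserve $\hat c$.
\end{proof}

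\begin{rem}\label{R:P1}
For $\xi$ as in the proof, $P_1\xi\in[\cL_{<0},W]+\cL_{\leq0}$. Hence $P_1$ is
tangent to each $M_{c'}\subset M_{c,n}$, and it restricts to the tensor $P_1$
of $M_{c'}$. $\square$
\end{rem}

In the special case the pencil $(P_{1/z},P_1)$ exists already on $M_c$. For KdV
this is the manifold considered in \cite{T,FMPZ}. In all other cases we obtain
the pencil $(P_1,P_z)$ on $M_{c,1}$, with the Lenard relations
$P_z\,dh_a=P_1\,dh_{za}$.

\subsection{The Sawada--Kotera and Kaup--Kupershmidt systems}\label{S:HH}

These two hierarchies correspond to the two vertices of $A_2^{(2)}$. Here
$\fg=\mathfrak{sl}_3$ with the trace form, $\ell=1$ and $m=6$. We normalize
$E^3=1$; then $\cH$ is spanned by the $k^jE^j$ with $j\equiv\pm1$ mod $6$. So
\eqref{adm} holds with $n=1$ for every flow other than the translation.

Take the fifth--order flow, which gives a H\'enon--Heiles system \cite{F}. The
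space $M_{c,1}$ has dimension seven. Its coordinates are $u,\ldots,u^{(4)}$ and
the coefficients $c_1$ and $c_5\neq0$ of the two flows. Write
$\hat c=AE^{-1}+BE$, where
\[
A=c_5k^5+c_{-1}k^{-1}+\cdots,\qquad B=c_1k+c_{-5}k^{-5}+\cdots .
\]
The characteristic polynomial of $W$ is $\mu^3-3AB\mu-(A^3+B^3)$. It contains no
negative powers of $k$, because $W\in\fp$. Therefore
\[
AB=\kappa_0z+\kappa_1,\qquad A^3+B^3=k^3(G_0z^2+G_1z+G_2),
\]
with $\kappa_0=c_1c_5$ and $G_0=c_5^3$.

At each point, $d\kappa_j$ equals $dh_a$ with $a=z^{j-1}\hat c/3$, and $dG_j$
equals $dh_a$ with
\[
a=a_j=k^{6j-15}(A^2E+B^2E^{-1}).
\]
Now $z^{-1}\hat c$ and $a_0$ lie in $\cH_{<0}$, while
$a_1\in c_5^2\Lambda+\cH_{<0}$. The elements $W$, $zW$ and
$R_{a_3}=k^3(W^2-\frac13\operatorname{tr}W^2)$ lie in $\fp$, so their flows
\eqref{Lax} vanish. By \eqref{Lenard}, $\kappa_0$ and $\kappa_1$ are Casimirs of
both $P_1$ and $P_z$, and
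\begin{equation}\label{chain}
\begin{gathered}
P_1dG_0=0,\qquad P_zdG_0=P_1dG_1=c_5^2X_\Lambda,\\
P_zdG_1=P_1dG_2,\qquad P_zdG_2=0 .
\end{gathered}
\end{equation}
The five functions $\kappa_j,G_j$ determine $\hat c$ up to finitely many
choices, so they are independent by Prop. \ref{P:Kron} below. A generic level set
of $\kappa_0,\kappa_1$ is thus a five--dimensional bi--Hamiltonian manifold with
the single chain \eqref{chain}. The chain has the same shape as the one found in
\cite{T} for KdV. The Casimir $G_0$ that starts it, however, is the cube of the
leading coefficient of the equation.

\section{Restricted flows and Garnier--type systems}

Let $n\geq1$ and $\varepsilon=e^{2\pi i/m'}$. Choose $t_1,\ldots,t_n$ such that
the numbers $z_j=t_j^{m'}$ are nonzero and distinct, and put
$p(z)=\prod_j(z-z_j)$. For $A\in\fg$ define
\[
S_j(A)=\sum_{i=0}^{m'-1}\frac{t\,\tau^i(A)}{t-\varepsilon^it_j}.
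\]
This function vanishes at $t=0$, and its expansion at infinity lies in $\fp^-$.

A {\it source} at $t_j$ is a solution $A_j\in\fg[[x]]$ of $[L(t_j),A_j]=0$. For a
source, $[S_j(A_j)_-,L]$ has no finite poles and has degree $\leq0$, so it takes
values in $\fb$. By (a) there is a unique $\nu$ such that
$Z_j(A_j)=[S_j(A_j)_-+\nu,L]$ takes values in $\fs$. For any $c^0\in\cH_{>0}$,
the {\it restricted flow} is the system
\begin{equation}\label{res}
X_{c^0}(u)+\sum_{j=1}^nZ_j(A_j)=0,\qquad [L(t_j),A_j]=0\quad(j=1,\ldots,n).
\end{equation}
We denote its phase space by $\mathcal R(c^0,p)$.

For KdV, a source is determined by one entry $\beta_j$, which lies in the kernel
of the KdV pencil at $z_j$, and $Z_j$ is proportional to $\beta_{jx}$. So
$c^0=\Lambda$ gives the Garnier system in the form used in \cite{T}, while
$c^0=0$ gives a constraint of Neumann type.

The system \eqref{res} is equivalent to the Lax equation
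\begin{equation}\label{V}
[L,V]=0,\qquad V=(R_{c^0})_++\nu+\sum_jS_j(A_j)_-
\end{equation}
for some, necessarily unique, $\nu\in\fn[[x]]$. The matrix $V$ takes values in
$p^{-1}\fp$. By partial fractions, each element $V=W/p$ of this space can be
written uniquely as
\begin{equation}\label{pf}
V=V^0+\sum_jS_j(A_j),\qquad V^0\in\fp,\qquad
A_j=\frac{W(t_j)}{m'z_j\,p'(z_j)} .
\end{equation}
So $p^{-1}\fp\cong\fp\oplus\fg^n$ carries a natural Poisson tensor $Q$. It is
the direct sum of $P_1$ for $V^0$ and of a Lie--Poisson tensor for each source,
normalized so that $\langle y,A_j\rangle$ generates $\dot A_j=[y,A_j]/m'$. This
is the structure of a cyclotomic Gaudin model, cf. \cite{VY}.

\section{A Poisson map between stationary and restricted flows}

\subsection{The general case}

The map of \cite{T} is based on Lagrange interpolation. Its counterpart here is
multiplication of the Lax matrix by $p$.

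\begin{prop}\label{P:map}
The formula $W=pV$ defines an isomorphism
\[
\Psi:\mathcal R(c^0,p)\longrightarrow
\{(c',u)\mid c'\in pc^0+\cH_{(0,nm)},\ X_{c'}(u)=0\}
\]
which preserves $u(x)$. It has the following properties.
\begin{itemize}
\item[i)] If $c^0$ is regular, the target is $M_{pc^0,n}$. Otherwise its open
subset $c'_{nm-1}\neq0$ is a space $M_{c,n}$. For each $p$, every $M_{c,n}$
arises in one of these two ways.
\item[ii)] The tensor $Q$ reduces to $\Psi^{-1}(M_{c,n})$, and $\Psi$ takes it to
\[
P_p=\sum_jp_jP_{z^j},\qquad\text{where }\ p(z)=\sum_jp_jz^j .
\]
\end{itemize}
\end{prop}

\begin{proof}
For a solution of \eqref{V}, fact (b) gives $V=R_a$ with $a\in c^0+\cH_{<0}$.
Then $W=R_{pa}$ takes values in $\fp$, and $pa\in pc^0+\cH_{<nm}$. By
\eqref{stat}, $X_{c'}(u)=0$ for $c'=(pa)_{>0}$.

Conversely, given $(c',u)$, take $W=R_{\hat c}$ from \eqref{stat}. Since
$\hat c/p\in c^0+\cH_{<0}$, the matrix $V=W/p$ satisfies
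$V_+-(R_{c^0})_+\in\fn[[x]]$. Hence it has the form \eqref{V}, with the $A_j$
given by \eqref{pf}. The two constructions are mutually inverse over every $K$.

i) If $\alpha_i(c^0)\neq0$, then $d_i(c')=\deg\alpha_i(c^0)+nm>nm$. If
$\alpha_i(c^0)=0$, then $\deg\alpha_i(c')\leq nm-1$, with equality exactly when
$c'_{nm-1}\neq0$. For the last claim take $c^0=(c/p)_{>0}$.

ii) By Prop. \ref{P:Poisson} it suffices to show that $W=pV$ takes $Q$ to $P_p$
before the reduction. We compute $\dot V=p^{-1}P_p\xi$ from \eqref{P} for three
kinds of linear functions.

First let $\xi=S_j(y)$. The residue theorem gives
\[
(\xi,W)=m'\langle y,W(t_j)\rangle=m'^2z_jp'(z_j)\langle y,A_j\rangle .
\]
We have $p\xi\in\fp$, and $[\xi,W]-S_j([y,W(t_j)])$ is a polynomial vanishing at
$t=0$. Hence
\[
\dot V=[\xi,W]_{\fp^-}=m'z_jp'(z_j)\,S_j([y,A_j]).
\]
So $\langle y,A_j\rangle$ generates $\dot A_j=[y,A_j]/m'$, and it fixes $V^0$ and
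the other sources.

Next let $\eta\in\fu^-$. Then $(\eta,V^0)=(\xi,W)$ with $\xi=\eta/p$, and
$\dot V=-[\eta,V]_{\fu}=-[\eta,V^0]_{\fu}=P_1(V^0)\eta$.

Finally let $\eta\in\fl$. Then $(\eta,V^0)=(\xi,W)$ with $\xi=\eta/p(0)$, and
$\dot V=[\xi,W]_{\fp^-}=[\eta,V^0(0)]=P_1(V^0)\eta$.

In each case we obtain the vector field given by $Q$.
\end{proof}

Restricted flows therefore inherit the whole family $P_\varphi$. Moving the
points $z_j$ amounts to moving $P_p$ within this family, on one fixed manifold.

\subsection{The three H\'enon--Heiles systems}

For the fifth--order KdV flow we have $m=2$ and $d_1=5$. With $n=2$ we get
$c^0=\Lambda$, and $\Psi$ relates the seven--dimensional H\'enon--Heiles and
Garnier spaces of \cite{T}. They share the four tensors
$P_{1/z},P_1,P_z,P_{z^2}$.

For the two systems of Subsect. \ref{S:HH} we have $n=1$ and $c^0=0$. Each of
them is thus a restricted flow of Neumann type with one
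$\mathfrak{sl}_3$--valued source. A source at $z_1$ corresponds to the member
$P_z-z_1P_1$ of the pencil in \eqref{chain}.

\section{Integrability}

\subsection{The symplectic leaves}

We first take $n=0$, so that $\fa=0$. By \eqref{TY},
$\cT=[\cL_{<0},W]+\cL_{\leq0}$.

\begin{prop}\label{P:leaves}
The symplectic leaves of $P_1$ on $M_c$ are the connected components of the sets
where $W(0)$ lies in a fixed adjoint orbit of $\fl$. The corank of $P_1$ is the
dimension of the centralizer of $W(0)$ in $\fl$. In particular, its maximal rank
is $2g=\sum d_i-\ell$.
\end{prop}

\begin{proof}
By \eqref{P}, $(P_1\xi)(0)\in[\fl,W(0)]$. Conversely, consider a tangent vector
\[
\delta W=[\zeta,W]+v,\qquad \zeta\in\cL_{<0},\quad v\in\cL_{\leq0},
\]
such that $\delta W(0)=[y,W(0)]$ with $y\in\fl$. Then $[y,W]-\delta W\in\fu$, so
$\xi=y-\zeta$ satisfies $[\xi,W]_{\fp^-}=v$. Thus $\xi$ annihilates $[\fn,W]$,
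and
\begin{equation}\label{inv}
P_1(y-\zeta)=[\zeta_-,W]+v\equiv\delta W\mod[\fn,W].
\end{equation}
So the image of $P_1$ is the kernel of the evaluation map
$T_WY/[\fn,W]\to\fl/[\fl,W(0)]$.

This map is onto. To see it, let $y\in\fl$ commute with $W(0)$ and annihilate
$T_WY$. Since $\fb\subset T_WY$, we have $y\in\fn$. Since $[\zeta,W]_+\in T_WY$
for all $\zeta\in\fu^-$, we have $[y,W]_{\fu}=0$. Hence $[y,W]=0$ and
$y\in\Ad_T\cH$. So $y$ is both semisimple and nilpotent, that is, $y=0$.

The first two statements follow. Surjectivity also shows that the conjugates of
the elements $W(0)$ fill an open subset of $\fl$. This subset contains regular
elements, whose centralizers have the minimal dimension $\ell$.
\end{proof}

\subsection{The level sets}

The next lemma adapts the Bruhat decomposition argument used to prove that
nilpotent cones are isotropic, cf. \cite{G}.

\begin{lem}\label{L:loc}
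Let $K\supset\C$ be an algebraically closed field with commuting
$\C$--derivations $D_1,D_2$. Let $W\in\fg\otimes K[[t]]$ be regular semisimple
over $K((t))$, and suppose that all invariant polynomials of $W$ lie in
$\C[[t]]$. Then
\[
D_iW=[\eta_i,W],\qquad D_iW(0)=[y_i,W(0)]
\]
for some $\eta_i\in\fg\otimes K((t))$ and $y_i\in\fg\otimes K$. The series
$\rho=\langle W,[\eta_1,\eta_2]\rangle$ lies in $K[[t]]$, and
$\rho(0)=\langle W(0),[y_1,y_2]\rangle$.
\end{lem}

\begin{proof}
By invariance of the form, neither expression depends on the choice of the
$\eta_i$ and $y_i$. Let $G$ be the adjoint group and $\fb_0$ a Borel subalgebra
of $\fg$.

By \cite{Ko}, the adjoint quotient of $\fg$ has a section, and each of its
fibres is a finite union of orbits. Hence there is $W_0\in\fg[[t]]$, defined over
$\C$, with the same invariants as $W$, and we may assume $W_0(0)\in\fb_0$. Also
$W(0)=\Ad_lw$ with $l\in G(K)$ and a complex $w\in\fb_0$.

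The elements conjugating $W_0$ to $W$ form a torsor under a torus. Over $K((t))$
such torsors are trivial \cite[II.3.3, III.2.3]{S}. So $W=\Ad_\gamma W_0$ with
$\gamma\in G(K((t)))$. The Iwahori--Bruhat decomposition \cite{IM} of
$l^{-1}\gamma$ gives
\[
\gamma=l\,b_1\gamma_0b_2,\qquad \gamma_0\in G(\C((t))),\quad b_j\in G(K[[t]]),
\]
where $b_1(0)$ and $b_2(0)$ lie in the Borel subgroup with Lie algebra $\fb_0$.

Take $\eta_i=(D_i\gamma)\gamma^{-1}$, $y_i=(D_il)l^{-1}$ and
$\theta_i=\langle W,\eta_i\rangle$. From
$D_1\eta_2-D_2\eta_1=[\eta_1,\eta_2]$ we get $\rho=D_2\theta_1-D_1\theta_2$. On
the other hand,
\[
\theta_i=\langle W,y_i\rangle
+\langle\Ad_l^{-1}W,(D_ib_1)b_1^{-1}\rangle
+\langle W_0,b_2^{-1}D_ib_2\rangle\in K[[t]].
\]
So $\rho\in K[[t]]$. The last two terms do not contribute to $\rho(0)$, since
$w$ and $W_0(0)$ are constant and orthogonal to $[\fb_0,\fb_0]$. The first term
contributes $\langle W(0),[y_1,y_2]\rangle$.
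\end{proof}

\begin{prop}\label{P:level}
Every irreducible component of every common level set of the $h_a$ in $M_c$ has
dimension $g$. The $h_a$ define a Liouville--integrable system on every
symplectic leaf of $P_1$.
\end{prop}

\begin{proof}
Let $F$ be an irreducible subvariety of a level set, lifted to $Y$ by
Prop. \ref{P:M}. Let $K$ be the algebraic closure of its function field and
$W=\Ad_T\hat c$ its generic point. The coefficients of $\hat c$ are complex
numbers, so the invariants of $W$ lie in $\C[t]$.

The tangent space of $F$ at $W$ is spanned by the commuting derivations dual to a
transcendence basis. Let $D_1,D_2$ be two of them. Then $D_iW=[\zeta_i,W]$ with
$\zeta_i=(D_iT)T^{-1}\in\cL_{<0}$. The linear equations $D_iW=[\eta_i,W]$ are
thus solvable over $K((t^{-1}))$, hence over $K(t)$. So
\[
\rho=\langle W,[\zeta_1,\zeta_2]\rangle=\langle W,[\eta_1,\eta_2]\rangle
\]
is a rational function of $t$.

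We claim that $\rho$ is a polynomial. At $t_0\in K\setminus\C$ the discriminant
of $W$ does not vanish. So $\ad W$ has constant rank near $t_0$, and the $\eta_i$
can be chosen regular there. At $t_0\in\C$ we apply Lemma \ref{L:loc} in the
variable $t-t_0$. This proves the claim.

The constant term of $\rho$ at infinity is therefore $\rho(0)$, and the lemma
gives
\begin{equation}\label{iso}
(W,[\zeta_1,\zeta_2])=\langle W(0),[y_1,y_2]\rangle,\qquad
D_iW(0)=[y_i,W(0)].
\end{equation}
Averaging over $\tau$, we may take $y_i\in\fl$. By \eqref{inv}, the vector $D_iW$
is tangent to the symplectic leaf and equals $P_1(y_i-\zeta_i)$ modulo
$[\fn,W]$. Up to sign, the symplectic form on these two vectors is
\[
(y_1-\zeta_1,D_2W)=\langle W(0),[y_1,y_2]\rangle-(W,[\zeta_1,\zeta_2]),
\]
which vanishes by \eqref{iso}. Thus $\dim F$ is at most half the rank of $P_1$ at
the generic point of $F$.

In particular $\dim F\leq g$. Moreover, the level sets inside any leaf have at
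most half its dimension. So the commuting functions $h_a$ include enough
independent ones for Liouville integrability on that leaf.

For the lower bound, recall that $P_1$ has generic rank $2g$ and that the $h_a$
are in involution. Hence at most $\dim M_c-g$ of them are independent. Each level
set is defined by finitely many $h_a$. By the theorem on the dimension of fibres,
all its components have dimension at least $g$.
\end{proof}

\subsection{The Kronecker property}

We return to an arbitrary $n$ satisfying \eqref{adm}.

\begin{prop}\label{P:Kron}
All common level sets of the $h_a$ in $M_{c,n}$ have pure dimension $g$. There is
a dense Zariski open subset of $M_{c,n}$ on which:
\begin{itemize}
\item[i)] the $dh_a$ span a subspace $U$ of codimension $g$, and the $X_a$ span
its annihilator $U^0$;
\item[ii)] $P_\varphi$ has rank $2g$ for every nonzero $\varphi\in\Phi_n$.
\end{itemize}
Hence every pencil of the family is of Kronecker type there, and the stationary
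and restricted flows are Liouville--integrable for each nonzero $P_\varphi$. If
$g>0$, the map $\varphi\mapsto P_\varphi$ is injective.
\end{prop}

\begin{proof}
The $h_a$ determine $c'$. So the level sets are those of the manifolds $M_{c'}$,
$c'\in C$, and Prop. \ref{P:level} applies. Consequently $U$ has codimension $g$
on a dense open set. By Remark \ref{R:P1} and Prop. \ref{P:leaves}, we may shrink
this set so that $P_1$ has rank $2g$ on it. There $U$ is maximal isotropic for
$P_1$, so $P_1U=U^0$. By \eqref{Lenard} this proves i).

Multiplication by $\varphi\neq0$ is a bijection of $\cH$. Therefore
\eqref{Lenard} gives $P_\varphi U=P_1U=U^0$. In a basis adapted to $U$,
\[
P_\varphi=\begin{bmatrix}0&\mathsf A\\-\mathsf A^T&\mathsf B\end{bmatrix},
\]
where $\mathsf B$ is $g\times g$ and $\mathsf A$ has rank $g$. Such a matrix has
rank $2g$.
\end{proof}

\section{Concluding remarks}

The bi--Hamiltonian formulation of stationary KdV flows and their relation with
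restricted flows extend to the DS hierarchies of all affine types. Outside the
special case, the additional Poisson tensors come from the freedom to move the
sources of the restricted flow. No second structure of the evolution equations
is used.

Outside the special case our pencil requires all $d_i\geq m-1$. This holds, for
example, whenever $X_c$ contains a flow whose order is at least $m-1$ and prime
to $m$. For the remaining regular $c$ we have proved smoothness and Liouville
integrability, but with the single tensor $P_1$. We have not discussed real
forms or separation of variables.

\begin{thebibliography}{BBMY}

\bibitem[AFW]{AFW} M. Antonowicz, A. P. Fordy, S. Wojciechowski,
{\it Integrable stationary flows: Miura maps and bi--Hamiltonian structures},
Phys. Lett. A {\bf 124} (1987), 143--150.

\bibitem[BBMY]{BBMY} R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen, Z. Yun,
{\it Non--abelian Hodge moduli spaces and homogeneous affine Springer fibers},
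arXiv:2209.14695.

\bibitem[BW]{BW} M. B{\l}aszak, S. Rauch--Wojciechowski,
{\it A generalized H\'enon--Heiles system and related integrable Newton
equations}, J. Math. Phys. {\bf 35} (1994), 1693--1709.

\bibitem[BN]{BN} O. I. Bogoyavlenskii, S. P. Novikov,
{\it The relationship between Hamiltonian formalisms of stationary and
nonstationary problems}, Funct. Anal. Appl. {\bf 10} (1976), 8--11.

\bibitem[D]{D} L. A. Dickey, {\it Soliton Equations and Hamiltonian Systems},
2nd ed., World Scientific, 2003.

\bibitem[DS]{DS} V. G. Drinfeld, V. V. Sokolov,
{\it Lie algebras and equations of Korteweg--de Vries type},
J. Soviet Math. {\bf 30} (1985), 1975--2036.

\bibitem[FMPZ]{FMPZ} G. Falqui, F. Magri, M. Pedroni, J. P. Zubelli,
{\it A bi--Hamiltonian theory for stationary KdV flows and their separability},
Regul. Chaotic Dyn. {\bf 5} (2000), 33--52.

\bibitem[FMT]{FMT} G. Falqui, F. Magri, G. Tondo,
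{\it Reduction of bi--Hamiltonian systems and separation of variables: an example
from the Boussinesq hierarchy}, Theor. Math. Phys. {\bf 122} (2000), 176--192.

\bibitem[F]{F} A. P. Fordy, {\it The H\'enon--Heiles system revisited},
Physica D {\bf 52} (1991), 204--210.

\bibitem[FH]{FH} A. P. Fordy, Q. Huang, {\it Stationary flows revisited},
SIGMA {\bf 19} (2023), 015.

\bibitem[G]{G} V. Ginzburg, {\it The global nilpotent variety is Lagrangian},
Duke Math. J. {\bf 109} (2001), 511--519.

\bibitem[GHM]{GHM} M. F. de Groot, T. J. Hollowood, J. L. Miramontes,
{\it Generalized Drinfel'd--Sokolov hierarchies},
Commun. Math. Phys. {\bf 145} (1992), 57--84.

\bibitem[IVY]{IVY} R. Inoue, P. Vanhaecke, T. Yamazaki,
{\it Algebraic integrable systems related to spectral curves with automorphisms},
arXiv:1312.4208.

\bibitem[IM]{IM} N. Iwahori, H. Matsumoto,
{\it On some Bruhat decomposition and the structure of the Hecke rings of
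$p$--adic Chevalley groups}, Publ. Math. IH\'ES {\bf 25} (1965), 5--48.

\bibitem[K]{K} V. G. Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[Ko]{Ko} B. Kostant, {\it Lie group representations on polynomial rings},
Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[MR]{MR} J. E. Marsden, T. Ratiu, {\it Reduction of Poisson manifolds},
Lett. Math. Phys. {\bf 11} (1986), 161--169.

\bibitem[PV]{PV} M. Pedroni, P. Vanhaecke,
{\it A Lie algebraic generalization of the Mumford system, its symmetries and its
multi--Hamiltonian structure}, Regul. Chaotic Dyn. {\bf 3} (1998), 132--160.

\bibitem[RS]{RS} A. G. Reyman, M. A. Semenov--Tian--Shansky,
{\it Compatible Poisson structures for Lax equations: an $r$--matrix approach},
Phys. Lett. A {\bf 130} (1988), 456--460.

\bibitem[S]{S} J.-P. Serre, {\it Galois Cohomology}, Springer, 1997.

\bibitem[T]{T} G. Tondo,
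{\it On the integrability of stationary and restricted flows of the KdV
hierarchy}, J. Phys. A {\bf 28} (1995), 5097--5115; arXiv:solv-int/9507004.

\bibitem[V]{V} A. P. Veselov,
{\it Hamiltonian formalism for the Novikov--Krichever equations for the
commutativity of two operators}, Funct. Anal. Appl. {\bf 13} (1979), 1--6.

\bibitem[VY]{VY} B. Vicedo, C. Young,
{\it Cyclotomic Gaudin models: construction and Bethe ansatz},
Commun. Math. Phys. {\bf 343} (2016), 971--1024.

\bibitem[YZZ]{YZZ} D. Yang, C. Zhang, Z. Zhou,
{\it On an infinite commuting ODE system associated to a simple Lie algebra},
arXiv:2404.16458.

\bibitem[Z]{Z} Z. Zhou,
{\it On algebro--geometric solutions to the Gelfand--Dickey hierarchy},
arXiv:2603.07636.

\end{thebibliography}

\end{document}
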